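\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Cl{\mathbf C}
\newcommand\Rl{\mathbf R}
\newcommand\Dl{\mathbf D}
\newcommand\BL{\mathcal B}
\newcommand\FL{\mathcal F}
\newcommand\HL{\mathcal H}
\newcommand\IL{\mathcal I}
\newcommand\KL{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\ML{\mathcal M}
\newcommand\NL{\mathcal N}
\newcommand\OL{\mathcal O}
\newcommand\RL{\mathcal R}
\newcommand\TL{\mathcal T}
\newcommand\XL{\mathcal X}
\newcommand\db{\bar\partial}
\newcommand\ov{\overline}
\newcommand\ep{\varepsilon}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Toeplitz algebras and Levi foliations]{Toeplitz $C^*$-Algebras and Levi Foliations of Pseudoconvex Domains}
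\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47B35, 46L05; Secondary 32A36, 32T27, 32V25, 46L87}

\keywords{pseudoconvex domain, Levi foliation, holonomy, Bergman space, Toeplitz operator, exact $C^*$-algebra}

\begin{abstract}
We relate the Toeplitz $C^*$-algebra of an arbitrary bounded pseudoconvex domain to the Levi foliation of a smooth boundary piece of constant Levi rank. Up to Morita equivalence, the ideal attached to this piece always contains an algebra of quantized holonomy maps, and under a transversality condition the two are equal. If the Toeplitz algebra is of type I, all leaves are proper. If it is exact, the foliation is amenable. We obtain a smoothly bounded pseudoconvex domain in $\Cl^2$ whose Toeplitz algebra is not exact, and one in $\Cl^3$ whose Toeplitz algebra has every separable $C^*$-algebra as a subquotient, up to Morita equivalence.
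\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

The Toeplitz $C^*$-algebra $\TL(\Omega)$ of a bounded domain is expected to reflect the decomposition of $\partial\Omega$ into complex submanifolds. For symmetric domains these submanifolds are the faces, and Upmeier \cite{U1} showed that they parametrize the irreducible representations. Misra and Upmeier \cite{MU} constructed the corresponding representations for boundary orbits and Kepler varieties, a setting which they regard as the natural limit of Jordan theoretic methods. For Reinhardt domains, Salinas, Sheu and Upmeier \cite{SSU} discovered that the submanifolds may be dense leaves of a foliation, whose $C^*$-algebra then appears in $\TL(\Omega)$. Both theories rest on a large compact symmetry group.

Here we establish the connection with foliations without any symmetry. Let $\Omega$ be bounded and pseudoconvex, and let $M$ be a smooth open part of $\partial\Omega$ on which the Levi form has constant rank. It determines an ideal $\IL_M\subset\TL(\Omega)$. The Levi foliation of $M$ determines a {\bf holonomy algebra}, which modulo compact operators is a twisted convolution algebra of the holonomy groupoid. Up to Morita equivalence, $\IL_M$ always contains this algebra (Theorem \ref{embed}). If $M$ ends transversally to the leaves, the two coincide (Theorem \ref{structure}). In the Levi flat case, with Hausdorff amenable holonomy groupoid, this identifies $\IL_M$ modulo compacts with the foliation algebra of Connes. With no condition on the rest of the boundary, we show that all leaves are proper if $\TL(\Omega)$ is of type I, and that the foliation is amenable if $\TL(\Omega)$ is exact (Theorems \ref{typeI} and \ref{exact}).

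We also show that a classification as in \cite{U1} cannot extend to all smooth pseudoconvex domains. There is such a domain in $\Cl^2$ whose Toeplitz algebra is {\bf not exact}, hence not nuclear (Theorem \ref{C2}). We know of no earlier non-nuclear example. In dimension $n\ge3$, an arbitrarily small smooth perturbation of a suitable convex Reinhardt domain has a {\bf universal} Toeplitz algebra: every separable $C^*$-algebra is Morita equivalent to one of its subquotients (Theorem \ref{universal}).

Whereas \cite{MU} restricts to the leaves, we restrict to strictly pseudoconvex slices transverse to them. The main point is that passing from one slice to another along the leaves is an operation inside $\TL(\Omega)$. No information on the Bergman kernel of $\Omega$ is needed. Several ingredients have precedents. Extension from slices was used by Fu and Straube \cite{FS} to disprove compactness of the $\db$-Neumann operator, and restriction operators enter the study of essential normality in \cite{EE,DW}. Contact maps are quantized as in \cite{Ze,EM}. Our use of local reflexivity follows Brown's treatment of amenable traces \cite{Br}; see \cite{BEW} for related results on group actions.

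\section{\bf Toeplitz algebras and foliation algebras}

For a bounded domain $\Omega\subset\Cl^n$, let $P_\Omega$ be the projection from $L^2(\Omega)$ onto the Bergman space $A^2(\Omega)$. Put $T_f=P_\Omega f|_{A^2(\Omega)}$ and
$$\TL(\Omega)=C^*(T_f:\ f\in C(\ov\Omega)).$$
This algebra is generated by $1$ and the subnormal tuple of coordinate multiplications. It acts irreducibly and contains the compact operators $\KL$. We write $x\equiv y$ if $x-y$ is compact.

If $D$ is smoothly bounded and strictly pseudoconvex, then $[P_D,f]\equiv0$ for $f\in C(\ov D)$, and $\TL(D)/\KL=C(\partial D)$ \cite{B2,U2}. This includes all smoothly bounded plane domains. For Reinhardt domains $\TL(\Omega)$ has a groupoid model \cite{CM}. In $\Cl^2$, a segment in the boundary of the logarithmic image gives a Levi flat boundary piece whose holonomy is a rotation of the circle. It contributes the corresponding foliation algebra $C^*(M,\FL)$ of Connes \cite{C}, which is not of type I when the slope is irrational \cite{SSU}. See \cite{U2} for higher dimensions.

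We use the following standard facts. Products of operator spaces denote closed linear spans. If $\XL$ is a closed space of operators with $\XL\XL^*\XL\subset\XL$, then $\XL\XL^*$ and $\XL^*\XL$ are {\bf Morita equivalent}. A {\bf subquotient} is an ideal in a quotient. Type I and exactness pass to subalgebras, quotients and Morita equivalent algebras, and nuclear algebras are exact.

\begin{theorem}[{Kirchberg, see \cite[Chapter 9]{BO}}]\label{K}
Let $A$ be a unital exact $C^*$-algebra. For each finite dimensional operator system $S\subset A^{**}$, the inclusion of $S$ is a point-ultraweak limit of completely positive contractions $S\to A$.
\end{theorem}

Let $N$ be a second countable transversal meeting all leaves of a foliation. Let $\RL\subset N\times N$ be the relation of lying on the same leaf. A subset of $\RL$ is null if its projection to $N$ is Lebesgue null. For a partial Borel bijection $g$ with graph in $\RL$, put $F^g(x,y)=F(gx,y)$ and $f^g(x)=f(gx)$, extended by zero. The foliation is {\bf amenable} \cite{CFW} if there is a positive unital map
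\begin{equation}\label{mean}
m:L^\infty(\RL)\to L^\infty(N),\qquad m(F^g)=m(F)^g\quad\text{for all }g.
\end{equation}
This does not depend on $N$, and it implies the same property for every transversal. A leaf is {\bf proper} if it meets $N$ in a discrete set.

\section{\bf Levi foliations and slices}\label{slices}

From now on $\Omega\subset\Cl^n$ is a bounded pseudoconvex domain. We fix an open subset $M\subset\partial\Omega$, near each point of which $\Omega$ is one side $\{\rho<0\}$ of a $C^\infty$ hypersurface. We assume that the Levi form has constant nullity $k\ge1$ on $M$, and put $d=n-k$. The null spaces are tangent to a foliation $\FL$ by complex manifolds of dimension $k$, the {\bf Levi foliation} \cite{F}. Let $\IL_M\supset\KL$ be the closed ideal of $\TL(\Omega)$ generated by all $T_f$ with $f\in C_c(\Omega\cup M)$.

\begin{lemma}\label{box}
Each $p\in M$ has arbitrarily small neighborhoods $U=\Psi(W\times V)$ with the following properties. The sets $W\subset\Cl^k$ and $V\subset\Rl^{2d}$ are balls. In suitable affine coordinates $(w,\zeta)\in\Cl^k\times\Cl^d$, the map $\Psi(w,y)=(w,\psi(w,y))$ is a diffeomorphism near $\ov W\times\ov V$, holomorphic in $w$. Finally, $\Psi^{-1}(\Omega)=\{y_{2d}>0\}$.
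\end{lemma}
\begin{proof}
The leaves near $p$ are graphs $\zeta=\psi_0(w,x)$, holomorphic in $w$, with parameter $x\in\Rl^{2d-1}$. Choose $x$ so that $(0,\partial\psi_0/\partial x_1)$ is not complex tangent to $M$ at $p$. Its product with $i$ is then transverse to $M$, and we may assume that it points into $\Omega$. Put $\psi(w,x,s)=\psi_0+is\,\partial\psi_0/\partial x_1$.
\end{proof}

We call $U$ a {\bf box}. A {\bf slice} is a smoothly bounded strictly pseudoconvex domain $D\subset\Omega\cap\{w=c\}$, relatively compact in some box, together with an open set $N_D\subset\partial D\cap M$ near which $D$ coincides with $\Omega\cap\{w=c\}$. The Levi form is definite on complex tangent spaces complementary to the leaves, so every point of $M\cap U$ lies on a slice of $U$. By the mean value inequality on the sets $\Psi(W\times\{y\})$, the restriction
$$R_D:A^2(\Omega)\to A^2(D)$$
is bounded.

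Let $D,D'$ be any two slices, and suppose that $x\in N_D$ and $x'\in N_{D'}$ lie on the same plaque of a box. Near these points the slices are graphs $w=\alpha(y)$ and $w=\beta(y)$. Keeping $y$ fixed defines a diffeomorphism $\Phi$ from a neighborhood of $x$ in $\ov D$ onto a neighborhood of $x'$ in $\ov{D'}$, called a {\bf slide}. The boundary values of slides generate the holonomy pseudogroup.

Put $\theta=\operatorname{Im}\partial\rho|_M$. If $X$ is tangent to $\FL$, then $\theta(X)=0$ and $d\theta(X,\cdot)$ vanishes on $\ker\theta$. So the flow of $X$ preserves $\theta$ up to a positive factor, and holonomy maps preserve the co-oriented contact structures of the sets $N_D$.

\begin{lemma}\label{local}
Let $S\subset\Cl^d$ be a bounded pseudoconvex open set, which is smooth and strictly pseudoconvex at its boundary points in an open set $U$. For $\chi\in C_c(U)$, the operator $h\mapsto(1-P_S)(\chi h)$ from $A^2(S\cap U)$ to $L^2(S)$ is compact.
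\end{lemma}
\begin{proof}
We may assume that $\chi$ is smooth and that $S$ has a strictly plurisubharmonic defining function $r$ on $U$. Let $\vartheta$ be smooth, equal to $0$ near $\supp\chi$ and to $2$ off a compact subset of $U$. For a fixed large $C$, the functions
$$\lambda_m=\max(e^{mr}-\vartheta,0)+C|z|^2,$$
with the maximum extended by zero, are plurisubharmonic and uniformly bounded on $S$. Near $\supp\chi$ their Hessians are at least $1+cme^{mr}$. H\"ormander's estimate \cite{H} for the equation $\db v=h\,\db\chi$ gives
$$\|(1-P_S)\chi h\|^2\le \frac{C'}m\|h\|^2+C'\int_{\supp\chi\cap\{r\le-1/m\}}|h|^2.$$
The last integral is over a compact subset of $S\cap U$, and compactness follows.
\end{proof}

\begin{lemma}\label{extend}
For a slice $D$ and $\chi\in C_c(D\cup N_D)$ there is a bounded operator $E:A^2(D)\to A^2(\Omega)$ with $R_DE\equiv T_\chi$.
\end{lemma}
\begin{proof}
Let $S=\Omega\cap\{w=c\}\supset D$. By the Ohsawa--Takegoshi theorem \cite{OT}, restriction from $A^2(\Omega)$ to $A^2(S)$ has a bounded right inverse. Compose it with $h\mapsto P_S(\chi h)$ and apply Lemma \ref{local}.
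\end{proof}

\begin{proposition}\label{inside}
For a slide $\Phi$ from $D$ to $D'$ and a continuous function $a$ with compact support in its domain,
$$R_D^*\,(P_D\,a\,\Phi^*)\,R_{D'}\in\IL_M.$$
The ideal $\IL_M$ is generated by the operators $R_D^*T_fR_D$, where $D$ is any slice and $f\in C_c(D\cup N_D)$.
\end{proposition}
\begin{proof}
Toeplitz operators with symbols in $C_c(W)$ are norm dense in the compact operators on $A^2(W)$, cf.\ \cite{E}. Indeed, a trace class operator annihilating them has zero Berezin transform. So for $\ep>0$ and $c,c'\in W$ there is $f_{c,c'}\in C_c(W)$ with
\begin{equation}\label{rankone}
\Big|\int_Wf_{c,c'}\,\ov h\,h'-\ov{h(c)}\,h'(c')\Big|\le\ep\|h\|\|h'\|\qquad(h,h'\in A^2(W)).
\end{equation}
For $(c,c')$ in a compact set, a partition of unity makes $f_{c,c'}$ continuous in $(c,c')$, with support in a fixed compact set.

The operator in the first assertion has the sesquilinear form
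$$\int_{y_{2d}>0} a_1(y)\ \ov{h(\Psi(\alpha(y),y))}\ h'(\Psi(\beta(y),y))\,dy$$
with $a_1\in C_c(V)$. Define $f\in C_c(\Omega\cup M)$ by
$$f(\Psi(w,y))\,|\det D\Psi(w,y)|=a_1(y)f_{\alpha(y),\beta(y)}(w).$$
Apply \eqref{rankone} for each $y$ and integrate. This shows that $T_f$ differs from our operator by $O(\ep)$ in norm. The case $\Phi=\mathrm{id}$ gives $R_D^*T_fR_D\in\IL_M$.

Conversely, let $f$ be supported in a box. Then $T_f=\int_WS_c\,dc$, where $S_c$ has the form $\int_{\Omega\cap\{w=c\}}f\,\ov h\,h'$. Cauchy estimates in $w$ show that $S_c$ is norm continuous in $c$. Modulo $\KL$, each $S_c$ is a finite sum of operators $R_D^*T_{f_D}R_D$.
\end{proof}

\section{\bf Quantized holonomy}

Let $D\subset\Cl^d$ be smoothly bounded and strictly pseudoconvex, with Szeg\H o projection $\Pi$. Let $\Sigma\subset T^*\partial D$ be the cone of positive contact forms. We recall four facts; the first two are reviewed in \cite{EE}.
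\begin{itemize}
\item[(T1)] The operators $\Pi Q\Pi$, with $Q$ classical pseudodifferential, form an algebra with multiplicative symbol $\sigma(Q)|_\Sigma$. One can choose $Q$ to commute with $\Pi$. If the symbol vanishes, the order drops by one. Operators of negative order are compact. Real powers of positive injective elliptic elements are again of this form \cite{B2,BG}.
\item[(T2)] If $\mathsf P$ is the Poisson operator, then $\Lambda=\Pi\mathsf P^*\mathsf P\Pi$ is positive, injective and elliptic of order $-1$ on the Hardy space. The unitary $\mathsf P\Lambda^{-1/2}$ identifies the Hardy space with $A^2(D)$, and then $T_f\equiv\Pi f\Pi$ \cite{B2}.
\item[(T3)] $\Lambda^d$ lies in the Dixmier class. For a Dixmier trace one has $\operatorname{Tr}^+(\Lambda^d\Pi f\Pi)=\int f\,d\nu_D$, with a smooth positive density $\nu_D$ on $\partial D$ \cite[Theorem 3]{EZ}.
\item[(T4)] For $d\ge2$, $\Pi$ has order zero in the Heisenberg calculus. This calculus is invariant under contact diffeomorphisms, and its operators of negative order are compact. At each point, the principal symbol of $\Pi$ is the projection onto a Gaussian in the Schr\"odinger representation belonging to $\Sigma$, and zero in the opposite one \cite{BGr,EM}. For $d=1$, $\Pi$ is pseudodifferential with symbol $1_\Sigma$.
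\end{itemize}
We always use the identification (T2). If $Q$ has order zero and its symbol vanishes on $\Sigma$, then (T1) applied to $QQ^*$ shows that
\begin{equation}\label{zero}
\Pi Q\equiv0.
\end{equation}

A {\bf contact map} is a diffeomorphism $g$ from an open set $O\subset\partial D$ onto an open subset of $\partial D'$ which carries $\Sigma$ to $\Sigma'$. For $a\in C_c(O)$ put $V(a,g)=\Pi\,a\,g^*\Pi'$. In the proofs below we may take $a$ smooth.

\begin{proposition}\label{calculus}
There are smooth functions $c_g>0$ such that the operators $u(a,g)=V(c_ga,g)$ satisfy
\begin{gather*}
u(a,\mathrm{id})\equiv T_a,\qquad u(a,g)^*\equiv u(\ov a\circ g^{-1},g^{-1}),\\
u(a,g)\,u(a',g')\equiv u\big(\gamma_{g,g'}\,a\,(a'\circ g),\,g'\circ g\big).
\end{gather*}
Here $\gamma_{g,g'}$ is smooth and unimodular, and its value at a point depends only on the germs of $g$ and $g'$. It equals $1$ if one of $g,g',g'\circ g$ is the identity, and also if $d=1$.
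\end{proposition}
\begin{proof}
Let $d\ge2$. Transport $\Pi'$ and $\Pi''$ to $\partial D$ by $g$ and $g'\circ g$, with cutoffs. By (T4), the three principal symbols are projections $p,p',p''$ onto Gaussians. Two Gaussians are never orthogonal. Hence $pp'p''=b\,pp''$ for a smooth function $b$ without zeros, which is positive when two of the projections agree. It follows that
$$V(a,g)V(a',g')\equiv V\big(b\,a\,(a'\circ g),\,g'\circ g\big).$$
For $d=1$ this holds with $b=1$.

Up to a positive Jacobian factor in the amplitude, $V(a,g)^*$ is $V(\ov a\circ g^{-1},g^{-1})$. So there is a unique $c_g>0$ such that $u=u(a,g)$ satisfies $uu^*\equiv T_{|a|^2}$ for all $a$. From $(uu^*)u=u(u^*u)$ we get $u^*u\equiv T_{|a|^2\circ g^{-1}}$, and uniqueness gives the formula for $u^*$. Computing $(uu')(uu')^*$ in two ways gives $|\gamma_{g,g'}|=1$, so $\gamma_{g,g'}=b/|b|$.
\end{proof}

\begin{proposition}\label{slide}
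Let $\Phi$ be a slide with boundary value $g$. There is a smooth function $q$ without zeros such that $P_D\,a\,\Phi^*\equiv u(qa,g)$ on $A^2(D')$.
\end{proposition}
\begin{proof}
Under (T2) the left side is $\Lambda^{-1/2}\Pi\,\mathsf P^*a\Phi^*\mathsf P'\,\Pi'\Lambda'^{-1/2}$. The boundary calculus of \cite{B1} is invariant under diffeomorphisms. After a cutoff, $a\Phi^*\mathsf P'(g^{-1})^*$ is therefore a potential operator. In terms of the boundary distance $s$, its principal symbol is $a(x)e^{-s\kappa(x,\xi)}$ with $\operatorname{Re}\kappa>0$. Its product with $\mathsf P^*$ is pseudodifferential of order $-1$, with principal symbol
$$a(x)\int_0^\infty e^{-s|\xi|-s\kappa}\,ds=\frac{a(x)}{|\xi|+\kappa}.$$
By (T1) our operator is $\Pi Qg^*\Pi'$ modulo $\KL$, where $Q$ has order zero and $\sigma(Q)|_\Sigma$ is $a$ times a function without zeros. Now apply \eqref{zero}.
\end{proof}

The positive functional $\varphi_D(x)=\operatorname{Tr}^+(\Lambda^dx)$ is defined on all bounded operators on $A^2(D)$, and vanishes on $\KL$.

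\begin{proposition}\label{kms}
For each contact map $g$ there is a smooth function $j_g>0$, with $j_{\mathrm{id}}=1$, such that
$$\varphi_D\big(u(a,g)\,x\big)=\varphi_{D'}\big(x\,u(j_ga,g)\big)$$
for all bounded $x:A^2(D)\to A^2(D')$.
\end{proposition}
\begin{proof}
Let $j_g$ be the symbol of $\Lambda^d$ divided by the pull-back of the symbol of $\Lambda'^d$. By (T1) and \eqref{zero}, we have $\Lambda^{-d}u(j_ga,g)\Lambda'^d\equiv u(a,g)$. Substitute this on the left side and use the trace property.
\end{proof}

A family of slices is {\bf complete} if the disjoint union $N=\bigsqcup N_D$ meets every leaf. Its {\bf holonomy algebra} is the $C^*$-algebra
$$\HL=\ov{\operatorname{span}}\big(\KL,\ u(a,g):\ g\text{ a holonomy map}\big)\quad\text{on}\quad H=\bigoplus A^2(D).$$
It contains $T_f$ for $f\in C_c(D\cup N_D)$, and $C_0(N)\subset\HL/\KL$. The germs of holonomy maps form the \'etale {\bf holonomy groupoid} $G$ over $N$. By associativity, $\gamma$ is a continuous $2$-cocycle on $G$.

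\begin{proposition}\label{groupoid}
Suppose that the family is countable and complete, and that $G$ is Hausdorff. Then there are natural surjections
$$C^*(G,\gamma)\to\HL/\KL\to C_r^*(G,\gamma).$$
They are isomorphisms if $G$ is topologically amenable. If $M$ is Levi flat, then $\gamma=1$, and $C_r^*(G)$ is Morita equivalent to $C^*(M,\FL)$.
\end{proposition}
\begin{proof}
Send the function $a$ on the set of germs of $g$ to $u(a,g)$. By partitions of unity on $G$ and Proposition \ref{calculus}, this defines a $*$-homomorphism $\pi:C_c(G,\gamma)\to\HL/\KL$ with dense range.

Let $c\in C_c(G)$, and let $x\in N$ have trivial holonomy. If $0\le f\le f(x)=1$ and $f$ has small support, then $fcf=f^2c|_N$. Hence $|c(x)|\le\|\pi(c)\|$. Such points are dense by Baire's theorem. So the expectation $c\mapsto c|_N$ is continuous on $\HL/\KL$, and the regular representation factors through this algebra. The remaining assertions follow from Proposition \ref{calculus} and standard facts on groupoid algebras \cite{R,C}.
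\end{proof}

\section{\bf The embedding theorem}

Given a family of slices, let $\XL$ be the closed span of the compact operators $A^2(\Omega)\to H$ and the operators
$$T_fR_D\,x\qquad(f\in C_c(D\cup N_D),\ x\in\TL(\Omega)).$$
Proposition \ref{inside} gives $\XL^*\XL\subset\IL_M$. Hence $\XL\XL^*\XL\subset\XL$, and $\BL:=\XL\XL^*$ is a $C^*$-algebra on $H$ containing $\KL$.

\begin{theorem}\label{embed}
For every complete family of slices, $\XL^*\XL=\IL_M$ and $\HL\subset\BL$. Thus $\IL_M$ is Morita equivalent to a $C^*$-algebra containing the holonomy algebra.
\end{theorem}
\begin{proof}
First take the family of all slices. Then $\XL^*\XL=\IL_M$ by Proposition \ref{inside}. Since $T_f\XL\subset\XL$, the algebra $\BL$ is an ideal in the $C^*$-algebra generated by $\BL$ and the $T_f$. For real $f$ put
$$y_f=T_fR_DR_D^*T_f\in\BL.$$
Lemma \ref{extend}, with $\chi=1$ on $\supp f$, gives $T_fR_DE\equiv T_f$. Hence $T_f^2\le\|E\|^2y_f$ modulo $\KL$. Ideals are hereditary, so $T_f\in\BL$. The same inequality shows that $y_f^{1/m}T_f\to T_f$ in norm modulo $\KL$.

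Now let $s=P_Da\Phi^*|_{A^2(D')}$ for a slide $\Phi$. Choose real $f,f'$, equal to $1$ on $\supp a$ and on $\Phi(\supp a)$ respectively. Then $s\equiv T_fsT_{f'}$, and Proposition \ref{inside} gives
$$y_f\,s\,y_{f'}\equiv T_fR_D\,(R_D^*sR_{D'})\,R_{D'}^*T_{f'}\in\BL.$$
It follows that $y_f^{1/m}s\,y_{f'}^{1/m}\in\BL$, and in the limit $s\in\BL$. By Proposition \ref{slide}, $\BL$ contains $u(a,g)$ whenever $g$ comes from a slide. Every holonomy map is locally a composite of such maps. Proposition \ref{calculus} now gives $\HL\subset\BL$.

A subfamily corresponds to a projection $e$ on $H$, and has the spaces $e\XL$, $e\BL e$ and $e\HL e$. If it is complete, each $T_f$ is, modulo $\KL$, a finite sum of products $u^*eu'$ with $u,u'\in\HL$. Since $\HL\XL\subset\XL$, we get $\XL^*e\XL=\XL^*\XL$.
\end{proof}

In the next two proofs we use a countable complete family, so that $\HL$ is separable.

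\begin{theorem}\label{typeI}
If $\TL(\Omega)$, or only $\IL_M$, is of type I, then every leaf of $\FL$ is proper.
\end{theorem}
\begin{proof}
By Theorem \ref{embed}, $A=\HL/\KL$ is of type I. By Proposition \ref{calculus}, each ideal of $A$ meets $C_0(N)$ in $C_0(O)$ for a holonomy invariant open set $O$. Every such $O$ occurs, for the ideal $C_0(O)A$.

Let $Y$ be the closure of an orbit. By Zorn's lemma there is an ideal $I$ which is maximal subject to $I\cap C_0(N)=C_0(N\setminus Y)$. Each non-zero ideal of $A/I$ contains $C_0(O)$ for a non-empty invariant open set $O\subset Y$, and $O$ contains the dense orbit. So $A/I$ is prime. Being separable and of type I, it has a faithful irreducible representation whose range contains the compact operators. For this ideal, $C_0(O)$ consists of compact operators. Hence $O$ is discrete, and so is the orbit.
\end{proof}

\begin{theorem}\label{exact}
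If $\TL(\Omega)$, or only $\IL_M$, is exact, then $\FL$ is amenable.
\end{theorem}
\begin{proof}
By Theorem \ref{embed}, $\HL$ is exact. Let $\varphi$ be a convergent sum of positive multiples of the $\varphi_D$, applied to the diagonal blocks of operators on $H$. On $C_0(N)$ it is given by a measure $\nu$ in the Lebesgue class. Extend $\varphi$ normally to $\ML=B(H)^{**}$.

Identify $\NL=(\HL/\KL)^{**}$ with the summand of $\HL^{**}\subset\ML$ complementary to $\KL^{**}$. It contains the bounded Borel functions on $N$. Let $g:O\to gO$ be the restriction of a holonomy map to a relatively compact open set, and put $v_g=1_Ou(a,g)\in\NL$, where $a=1$ on $O$. Then $v_gfv_g^*=f^g$. Proposition \ref{kms} and normality give
\begin{equation}\label{modular}
\varphi(fx)=\varphi(xf),\qquad\varphi(v_gx)=\varphi(x\,j\,v_g)\qquad(x\in\ML)
\end{equation}
for bounded Borel $f$, with a bounded function $j$ on $O$ depending on $g$.

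{\it Step 1.} Define $\mathsf E:\ML\to L^\infty(N)$ by $\int f\,\mathsf E(x)\,d\nu=\varphi(fx)$. For $f,x\ge0$ we have
$$0\le\varphi(f^{1/2}xf^{1/2})=\varphi(fx)\le\|x\|\int f\,d\nu.$$
Thus $\mathsf E$ is well defined and positive, and $\mathsf E(fx)=f\,\mathsf E(x)$. By \eqref{modular},
$$\int f\,\mathsf E(v_gxv_g^*)\,d\nu=\varphi(x\,v_g^*fjv_g)=\int_{gO}\big((fj)\circ g^{-1}\big)\,\mathsf E(x)\,d\nu.$$
The right side does not change if $x$ is replaced by the function $\mathsf E(x)$. Hence
\begin{equation}\label{equiv}
\mathsf E(v_gxv_g^*)=\mathsf E(x)^g\qquad(x\in\ML).
\end{equation}

{\it Step 2.} Let $(\pi,H_\varphi,\xi)$ be the GNS representation of $\varphi|_\NL$. By \eqref{modular}, the rule $\pi(x)\xi\mapsto\pi(xf)\xi$ defines a $*$-representation of $C_0(N)$ commuting with $\pi(\NL)$. The left and right actions of $C_0(N)$ have a joint spectral measure $\Theta$ on $N\times N$. The vectors $\pi(fv_g)\xi$ are total. The spectral measure of such a vector is carried by the graph of $g$, and its marginals are absolutely continuous. So $\Theta$ is a representation of $L^\infty(\RL)$, and
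$$\pi(v_g)\Theta(F)\pi(v_g)^*=\Theta(F^g).$$

{\it Step 3.} Let $c\in\NL$ be the central support of $\pi$, and let $\iota:\pi(\NL)\to c\NL$ be the inverse of $\pi|_{c\NL}$. Apply Theorem \ref{K} to the unitization of $\HL$. On each finite dimensional operator system, $\iota$ is then a point-ultraweak limit of completely positive contractions into $B(H)$. By Arveson's theorem these extend to $B(H_\varphi)$. A cluster point is a completely positive contraction
$$\Xi:B(H_\varphi)\to\ML$$
extending $\iota$. As $\iota$ is multiplicative, $\Xi$ is a bimodule map over $\pi(\NL)$.

Put $m=\mathsf E\circ\Xi\circ\Theta$. This map is positive, and $m(1)=\mathsf E(c)=1$. It is linear over functions of the first variable, and $m(F^g)=m(F)^g$ by \eqref{equiv}. Every partial Borel bijection with graph in $\RL$ agrees with our maps $g$ on the pieces of a countable partition. Hence $m$ satisfies \eqref{mean}.
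\end{proof}

\section{\bf The structure of the boundary ideal}

The algebra $\BL$ may depend on what happens where the leaves leave $M$. We say that $M$ has a {\bf transverse edge} if there is a smooth pseudoconvex hypersurface $\tilde M=\{\rho=0\}$ of constant Levi rank such that
\begin{itemize}
\item $\ov M\subset\tilde M$ is a compact smooth manifold with boundary, with interior $M$;
\item the leaves of $\tilde M$ are transverse to $\partial M$;
\item $\Omega\subset\{\rho<0\}$ near $\ov M$, and $\ov\Omega\cap\tilde M=\ov M$.
\end{itemize}
Nothing else is required of $\partial\Omega$. We assume this condition throughout the section, and prove $\BL=\HL$ by comparing commutants.

Fix a free ultrafilter on the positive integers. For a Hilbert space $L$, let $L^\omega$ be the Hilbert space of bounded sequences tending weakly to zero, modulo those tending to zero in norm. All limits are taken along the ultrafilter. Compact operators act on $L^\omega$ as zero. The space $L^2(\Omega)^\omega$ is a module over $C(\ov\Omega)$, hence over the bounded Borel functions. A vector $F$ {\bf vanishes} on an open set if $aF=0$ for all continuous $a$ compactly supported there. Vectors of $A^2(\Omega)^\omega$ vanish on $\Omega$. For a slice $D$, the projection $P_D$ commutes with $C(\ov D)$ on $L^2(D)^\omega$. We put
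$$H_D=1_{N_D}A^2(D)^\omega.$$

We first construct a local model at a point $p\in\ov M$. Let $B$ be a small ball about $p$, and apply Section \ref{slices} to the pseudoconvex domain $B^-=B\cap\{\rho<0\}$. Choose a box with $w(p)=0$ and a slice $D\subset\{w=0\}$ through $p$. Reparametrize so that $\Psi(0,y)=y$, and use $(w,y)\in W\times\ov D$ as coordinates. Write $P=P_D$. Let $\chi\in C_c(D\cup N_D)$ equal $1$ on a neighborhood $V_0$ of $p$ in $\ov D$, and let $E:A^2(D)\to A^2(B^-)$ be given by Lemma \ref{extend}. The operators
$$E(w)h=(Eh)\circ\Psi(w,\cdot),\qquad A(w)=1+P\big(E(w)-E(0)\big)$$
are holomorphic in $w$. After shrinking $W$ we obtain a bounded holomorphic family
$$J(w)=E(w)A(w)^{-1}:A^2(D)\to L^2(D).$$
For smooth $\eta:W\to A^2(D)$, the function $J\eta$ is given in the affine coordinates by $(EA(w)^{-1}\eta(w))(w,\zeta)$. Hence
\begin{equation}\label{dbar}
\db(J\eta)=\sum_lJ\,\frac{\partial\eta}{\partial\ov w_l}\ d\ov w_l.
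\end{equation}
Let $\LL_w\subset L^2(D)^\omega$ be the closed span of the vectors $f\cdot(h\circ\Psi(w,\cdot))$. Here $f\in C_c(D\cup N_D)$, and $h$ is a bounded weakly null sequence of holomorphic functions on the section of $B^-$ at $w$, defined near $\Psi(w,\supp f)$.

\begin{lemma}\label{model}
Let $w\in W$, $f\in C_c(V_0)$ and $F\in L^2(D)^\omega$. Then
\begin{itemize}
\item[(a)] $fPJ(w)PF=fPF$;
\item[(b)] $fJ(w)PF=0$ if $fF=0$;
\item[(c)] $fJ(w)PF=fF$ if $F\in\LL_w$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $PJ(w)=1-(1-E(0))A(w)^{-1}$ and $E(0)\equiv T_\chi$. This gives (a). Since $fJ(w)PF\in\LL_w$, both (b) and (c) follow if $P$ is injective on $\LL_w$.

Near a point $y\in N_D$, the map $\Phi=\Psi(w,\cdot)$ is a slide to some slice $D'$. Let $a$ have small support near $y$, and let $F$ be a finite sum of the vectors spanning $\LL_w$. By Lemma \ref{local}, $aF=a\Phi^*h$ with $h\in H_{D'}$. Propositions \ref{slide} and \ref{calculus} give
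$$\|aPF\|=\|u(qa,g)h\|\ge c\|aF\|,$$
with $c>0$ independent of $F$. This extends to all $F\in\LL_w$. Since $F=1_{N_D}F$, injectivity follows.
\end{proof}

Let $\OL$ be the space of vectors $F=1_MF\in L^2(\Omega)^\omega$ such that each point of $M$ has a neighborhood $U$ on which $F$ agrees with a vector of $A^2(\Omega\cap U)^\omega$. Clearly $1_MA^2(\Omega)^\omega\subset\OL$.

\begin{proposition}\label{runge}
We have $\OL\subset A^2(\Omega)^\omega$. Hence $\OL=1_MA^2(\Omega)^\omega$, and this subspace reduces $\TL(\Omega)$.
\end{proposition}
\begin{proof}
Let $F\in\OL$ and $p\in\ov M$. We use the local model, extending functions on $\Omega$ by zero. Regard $L^2(W,L^2(D)^\omega)$ as a closed subspace of $L^2(W\times D)^\omega$. If $a\in C_c(\Omega\cup M)$, Cauchy estimates show that $a\chi F$ is a continuous function of $w$ with values in $\LL_w$. Since $F=1_MF$, the vector $F_0=\chi F$ lies in this subspace, and $F_0(w)\in\LL_w$ almost everywhere.

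By transversality there is $e\in\Cl^k$ with the following property: if $(w,y)\in\ov M$ is near $p$, $\tau>0$ is small and $|v-\tau e|\le2\tau^2$, then $(w+v,y)\in M$. Let $\mu_\tau$ be a smooth probability density supported in $|v-\tau e|\le\tau^2$, and put
$$F_\tau(w)=\int F_0(w+v)\,\mu_\tau(v)\,dv,\qquad G_\tau=JPF_\tau.$$
Then $F_\tau\to F_0$. By Lemma \ref{model}(c), $G_\tau\to F$ on a fixed neighborhood $U_p$ of $p$.

Since $F_0$ is holomorphic in $w$ near $M$, the derivatives $\partial F_\tau/\partial\ov w_l$ vanish near $\ov M\cap U_p$. By \eqref{dbar} and Lemma \ref{model}(b), so does $\db G_\tau$. It also vanishes on $B^-\cap U_p$, because its components take values in the spaces $\LL_w$ there. As $\ov\Omega\cap\tilde M=\ov M$, the restriction of $\db G_\tau$ to $\Omega$ vanishes on $U_p$.

Choose finitely many $\vartheta_p\in C_c^\infty(U_p)$ with sum $1$ near $\ov M$. On $\Omega$ we obtain
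$$\sum_p\vartheta_pG_\tau^p\to F,\qquad\db\sum_p\vartheta_pG_\tau^p=\sum_pG_\tau^p\,\db\vartheta_p\to F\,\db\sum_p\vartheta_p=0.$$
H\"ormander's inequality $\|(1-P_\Omega)v\|\le C\|\db v\|$, applied to representing sequences, gives $P_\Omega F=F$. So the projection $1_M$ preserves $A^2(\Omega)^\omega$. It therefore commutes with $P_\Omega$ and with every $T_f$.
\end{proof}

For $\xi\in A^2(\Omega\cap U)^\omega$, a slice $D$ and $f\in C_c((D\cup N_D)\cap U)$, put $r_f\xi=f\cdot\xi|_D$. This vector lies in $H_D$ by Lemma \ref{local}. Partitions of unity define $r_f$ on $\OL$.

\begin{proposition}\label{lift}
Take the family of all slices, and let $Z$ be a unitary on $\bigoplus H_D$ commuting with $\HL$. There is a unitary $\tilde Z$ on $\OL$ which commutes with $\TL(\Omega)$ and satisfies $r_f\tilde Z=Zr_f$ for all $D$ and $f$.
\end{proposition}
\begin{proof}
Since $Z$ commutes with $C_0(N)$, it preserves each $H_D$. Let $F\in\OL$ agree with a holomorphic vector $\xi$ near $p\in M$. In the local model write $\xi=\sum w^\alpha\xi_\alpha(y)$, and put
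$$\xi'=J(w)\sum_\alpha w^\alpha\,ZP(\chi\xi_\alpha).$$
Represent each coefficient by a sequence of constant norm. By \eqref{dbar}, $\xi'$ is then represented by holomorphic functions near $p$. By Lemma \ref{model}(a), its Taylor coefficients satisfy $fP\xi'_\alpha=ZfP\xi_\alpha$ for $f\in C_c(V_0)$.

Let $D'$ be any slice and $x'\in N_{D'}$ a point close to $p$. Near $x'$, it is the image of a slide $\Phi(y)=\Psi(\beta(y),y)$. Choose $a$ of small support with $a(\Phi^{-1}x')\ne0$, and $f'=1$ on $\Phi(\supp a)$. For $s=Pa\Phi^*|_{A^2(D')}\in\HL$ we have
$$s\,r_{f'}\xi=P(a\Phi^*\xi)=\sum_\alpha a\beta^\alpha P\xi_\alpha,$$
and likewise for $\xi'$. Hence $s(r_{f'}\xi'-Zr_{f'}\xi)=0$. Now $s^*s$ acts as a function which is positive at $x'$. We conclude that
\begin{equation}\label{transform}
r_f\xi'=Zr_f\xi
\end{equation}
for all slices and all $f$ supported in a fixed neighborhood of $p$.

If $a$ is supported in a box, then $(a\xi|\eta)$ is the integral over $c\in W$ of the corresponding inner products on the sections $w=c$. The limit commutes with the integral, by equicontinuity in $c$. For each $c$ the integrand is a finite sum of terms $(r_f\xi|r_{f'}\eta)$. So \eqref{transform} determines $\xi'$ locally, and it implies $(a\xi'|\eta')=(a\xi|\eta)$.

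Let $(\vartheta_l)$ be a locally finite partition of unity near $M$, subordinate to these neighborhoods. Every finite subsum of $\sum\vartheta_l\xi'_l$ has the same norm as the corresponding subsum of $\sum\vartheta_lF$. Hence the series converges to a vector $\tilde ZF\in\OL$, and
$$(a\tilde ZF|\tilde ZF')=(aF|F')\qquad(a\in C(\ov\Omega)).$$
The same construction for $Z^{-1}$ gives the inverse of $\tilde Z$. Thus $\tilde Z$ is unitary and commutes with each $T_a$.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{structure}
Suppose that $M$ has a transverse edge, and take a countable complete family of slices. Then $\BL=\HL$. Hence $\IL_M$ is Morita equivalent to $\HL$, and $\IL_M/\KL$ to $\HL/\KL$.

If $G$ is Hausdorff and topologically amenable, then $\IL_M/\KL$ is Morita equivalent to $C_r^*(G,\gamma)$. If in addition $M$ is Levi flat, it is Morita equivalent to $C^*(M,\FL)$.
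\end{theorem}
\begin{proof}
Consider first all slices. The operators $T_fR_D$ vanish on $A^2(\Omega)^\omega\ominus\OL$ and equal $r_f$ on $\OL$. By Propositions \ref{runge} and \ref{lift}, $Zx=x(\tilde Z\oplus1)$ for all $x\in\XL$. So $Z$ commutes with $\BL$. Thus $\BL$ acts on $\bigoplus H_D$ within the weak closure of $\HL$. By compression, the same holds for our countable family.

By Glimm's lemma \cite[Section 1.4]{BO}, each state of the separable algebra $\BL/\KL$ is a limit of vector states along an orthonormal sequence in $H$. Since $C_0(N)$ contains an approximate unit for $\BL/\KL$, it is a vector state on $\bigoplus H_D$. So every bounded functional on $\BL/\KL$ is weakly continuous in this representation. If it annihilates $\HL/\KL$, it is zero. The Hahn--Banach theorem gives $\BL=\HL$. The rest follows from Theorem \ref{embed} and Proposition \ref{groupoid}.
\end{proof}

\section{\bf Examples in dimension two}

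We use domains fibered by discs, of the kind studied in \cite{BR}. Let $s$ map the upper half plane conformally onto a compact hyperbolic triangle in the unit disc $\Dl$. By reflection, $s$ continues to a multivalued, locally injective map from $\Cl\setminus\{0,1\}$ to $\Dl$. Its monodromy group $\Gamma\subset PSU(1,1)$ is generated by the rotations about the vertices through twice the angles. The function $\lambda=|s'|/(1-|s|^2)$ is single valued. On $X=(\Cl\setminus\{0,1\})\times\Cl$ put
$$\rho(w,z)=\lambda(w)^{-2}\,|z-\partial_w\log\lambda(w)|^2-1.$$
The hypersurface $\rho=0$ is foliated by the complex curves
\begin{equation}\label{leaves}
z=\frac{s''}{2s'}+\frac{s'}{\zeta-s},\qquad|\zeta|=1.
\end{equation}
Indeed, on these curves $z-\partial_w\log\lambda=\frac{s'}{1-|s|^2}\,\frac{1-\ov s\zeta}{\zeta-s}$. The right side of \eqref{leaves} is unchanged when the same M\"obius map is applied to $s$ and $\zeta$. So the hypersurface is Levi flat, and its holonomy on a fiber is the action of $\Gamma$ on the circle $S^1$.

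Let $Y\subset\Cl\setminus\{0,1\}$ be a large disc with small closed discs about $0$ and $1$ removed. The domain $\Omega_Y=\{w\in Y,\ \rho<0\}$ is bounded and pseudoconvex, and $M=\{w\in Y,\ \rho=0\}$ has a transverse edge.

\begin{remark}
If the angles are $\pi/2,\pi/3,\pi/7$, then $\Gamma$ is a cocompact Fuchsian group and acts amenably on $S^1$. By Theorem \ref{structure}, the subquotient $\IL_M/\KL$ of $\TL(\Omega_Y)$ is Morita equivalent to $C(S^1)\rtimes\Gamma$. This algebra is simple and purely infinite \cite{LaS}.
\end{remark}

\begin{theorem}\label{C2}
There is a bounded pseudoconvex domain $\Omega\subset\Cl^2$ with $C^\infty$ boundary such that $\TL(\Omega)$ is not exact. In particular, $\TL(\Omega)$ does not embed in a nuclear $C^*$-algebra.
\end{theorem}
\begin{proof}
Let one angle be an irrational multiple of $\pi$. The closure of $\Gamma$ properly contains the stabilizer of that vertex, which is a maximal subgroup. So $\Gamma$ is dense. A countable dense subgroup does not act amenably on $PSU(1,1)$ \cite{CG,Z2}. Amenability passes to extensions, and an essentially free action with amenable orbit relation is amenable \cite{Z1}. Hence the orbit relation of $\Gamma$ on $S^1$ is not amenable. By Theorem \ref{exact}, it suffices to find a smoothly bounded pseudoconvex domain which agrees with $\Omega_Y$ near $M$. We round off as in \cite{DF}.

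The function $t=|z|^2+|w|^2+|w|^{-2}+|w-1|^{-2}-C$ is a strictly plurisubharmonic exhaustion of $X$. Choose $C$ so that $t<0$ on $\ov{\Omega_Y}$. Put $\chi(t)=Ae^{-1/t}$ for $t>0$ and $\chi(t)=0$ otherwise. Let $\Omega$ be the component of $\{\rho+\chi(t)<0\}$ containing $\Omega_Y$. Since $\rho\ge-1$, we have $t\le1/\log A$ on $\ov\Omega$. By Sard's theorem we may take for $A$ an arbitrarily large regular value of $-\rho e^{1/t}$ on $\{t>0\}$. Then $\partial\Omega$ is smooth, and its Levi form vanishes where $t\le0$.

Since $\rho=0$ is Levi flat, on the compact set $\{\rho\le0,\ t\le1\}$ the complex Hessian satisfies
$$L\rho(v)\ge-C_1\big(|\rho|\,|v|^2+|\partial\rho(v)|\,|v|\big).$$
At a boundary point with $t>0$, let $v$ be complex tangent. Then $|\rho|=\chi$ and $|\partial\rho(v)|=\chi t^{-2}|\partial t(v)|$. Therefore
$$\frac{L(\rho+\chi)(v)}\chi\ge\frac{1-2t}{t^4}|\partial t(v)|^2+\Big(\frac1{t^2}-C_1\Big)|v|^2-\frac{C_1}{t^2}|\partial t(v)|\,|v|.$$
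This is positive for $v\neq0$ and small $t$. So $\Omega$ is pseudoconvex when $A$ is large.
\end{proof}

\section{\bf Boundary representations of a universal domain}

We finally construct a domain in which a single analytic disc in the boundary carries all the complexity. As in \cite{MU}, the representations arise as limits along peaking vectors.

Let $S^{(m)}$ be uniformly bounded operator tuples on spaces $H_m$, and let $S$ be a tuple on a space $H_0$. We write $S^{(m)}\rightsquigarrow S$ if there are a dense $S$-invariant subspace of $H_0$ and linear maps $\iota_m$ from it to $H_m$ such that
$$\|\iota_mv\|\to\|v\|,\quad\|S_j^{(m)}\iota_mv-\iota_mS_jv\|\to0,\quad\limsup\|S_j^{(m)*}\iota_mv\|\le\|S_j^*v\|.$$

\begin{lemma}\label{limit}
Suppose $S^{(m)}\rightsquigarrow S$. If each $S^{(m)}$ is the image of the coordinate tuple in a unital representation of $\TL(\Omega)$, then so is $S$.
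\end{lemma}
\begin{proof}
The maps $\iota_m$ define an isometry $\iota$ into the ultraproduct of the $H_m$. The ultraproduct tuple satisfies $\hat S_j\iota=\iota S_j$, so $\iota^*\hat S_j^*\iota=S_j^*$. The third condition forces $\hat S_j^*\iota=\iota S_j^*$. Hence the range of $\iota$ is reducing.
\end{proof}

For a compact set $K\subset\Cl^2$, let $P^2(K)$ be the closure of the polynomials in $L^2(K)$, for Lebesgue measure on $\Cl^2$. Hartogs domains of the following kind are familiar from \cite{Si}.

\begin{lemma}\label{peak}
Let $\phi\ge0$ be a smooth function on $\Cl^2$ with compact, polynomially convex zero set $K$. Let $q\ge1$, and suppose that
$$\Omega=\{(x,t)\in\Cl^2\times\Cl^q:\ |t|^2+\phi(x)<1\}$$
is a bounded domain. Then $\TL(\Omega)$ has a representation on $P^2(K)$ in which $x_1,x_2$ act by multiplication and $t$ acts as $(1,0,\dots,0)$.
\end{lemma}
\begin{proof}
Let $e_l$ be $t_1^l$, normalized in the Bergman space of the unit ball of $\Cl^q$. Then $\|v(x)e_l\|^2=\int|v|^2\mu_l$, where $\mu_l=(1-\phi)_+^{l+q}$ decreases to $1_K$. For a polynomial $v(x)$ put
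$$\iota_mv=m^{-1/2}\sum_{l=m+1}^{2m}v\,e_l.$$
Then $\|\iota_mv\|\to\|v\|_{L^2(K)}$, and $\iota_m$ intertwines $x_1,x_2$. Since $t_1e_l=c_le_{l+1}$ with $c_l\to1$, we have $\|(t_1-1)\iota_mv\|\to0$. For $j>1$, the bound $|t_j|^2\le2|1-t_1|$ gives $\|t_j\iota_mv\|\to0$. The same limits hold for the adjoints, as $\|T_{\ov f}h\|\le\|fh\|$.

By symmetry in $t$, we have $T_{\ov x_j}(ve_l)=P_l(\ov x_jv)e_l$, where $P_l$ is the Bergman projection for the weight $\mu_l$. Let $h$ be a holomorphic unit vector for this weight. By the Oka--Weil theorem $h|_K\in P^2(K)$, so
$$\Big|\int\ov h\,\ov x_jv\,\mu_l\Big|\le\|P_K(\ov x_jv)\|+\Big(\int_{\Cl^2\setminus K}|x_jv|^2\mu_l\Big)^{1/2},$$
where $P_K$ projects onto $P^2(K)$. The last term tends to zero. Now apply Lemma \ref{limit} to the constant sequence of identity representations.
\end{proof}

Let $\Delta$ be the unit disc in the $w$-plane, and let $w:\Dl\to\Delta\setminus\{\pm\frac12\}$ be the universal covering. From now on $\Gamma$ denotes its deck group, which is free on two generators. Let $Q$ be a fundamental domain. For a unitary representation $\sigma$ of $\Gamma$, let $A^2_\sigma$ be the space of vector valued holomorphic $1$-forms on $\Dl$ which satisfy $g^*\eta=\sigma(g)\eta$ and are square integrable over $Q$. Let $\TL_\sigma$ be the unital $C^*$-algebra generated by multiplication by $w$. This operator is a Bergman version \cite{DKX} of the {\bf bundle shifts} of Abrahamse and Douglas, and the next proposition is modeled on their results for Hardy spaces \cite{AD}.

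\begin{proposition}\label{bundle}
Let $\sigma=\bigoplus\ell^2(\Gamma/\Gamma')$, summed over all normal subgroups $\Gamma'$ of finite index. Then $\TL_\sigma$ has an ideal which is Morita equivalent to the full group algebra $C^*(\Gamma)$.
\end{proposition}
\begin{proof}
Lubotzky and Shalom \cite{LS} proved that the representations with finite image are dense in the unitary dual of a free group. So $A=C^*(\sigma(\Gamma))$ is isomorphic to $C^*(\Gamma)$.

Put $m(\zeta)=\sum_g|g'(\zeta)|$. The orbits of $\Gamma$ are Blaschke sequences, so the series converges locally uniformly. By Myrberg's formula, the invariant function $(1-|\zeta|^2)m(\zeta)=\sum_g(1-|g\zeta|^2)$ is at most twice the Green function of $\Delta$ with pole $w(0)$. Hence it is bounded, and it is $O(1-|w|)$. The two cusps have finite hyperbolic area, and the hyperbolic density is $O((1-|w|)^{-1})$ near $\partial\Delta$. It follows that $m\in L^2(Q)$.

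By the formulas of Myrberg and Schiffer, the Bergman kernel of $\Dl/\Gamma'$ is the Poincar\'e series of the kernel of $\Dl$, cf.\ \cite{Su}. So the projection $P_\sigma$ onto $A^2_\sigma$ has the kernel
$$\frac1\pi\sum_{g\in\Gamma}\frac{g'(z)}{(1-g(z)\ov\zeta)^2}\ \sigma(g)^{-1}\qquad(z\in\Dl,\ \zeta\in Q).$$
The norms of its terms have sum at most $(1-|z|)^{-2}m(\zeta)$. Thus the evaluation $R_z$ at $z$ has its kernel in $L^2(Q,A)$. Also $1_CP_\sigma\in\KL(L^2(Q))\otimes A$ for $C\subset Q$ relatively compact in $\Dl$, so $P_\sigma$ is a multiplier of $\KL(L^2(Q))\otimes A$. Therefore
\begin{equation}\label{upper}
R_z\TL_\sigma R_z^*\subset A.
\end{equation}

Choose a bounded holomorphic $\psi$ on $\Dl$ with $\psi(z)=1$ and $\psi(gz)=0$ for $g\ne1$. For any vector $v$, the form $\sum_g\sigma(g)^{-1}v\,g^*(\psi\,d\zeta)$ lies in $A^2_\sigma$ and has value $v$ at $z$. So $R_zR_z^*$ is invertible.

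Let $\XL_z$ be the closure of $R_z\TL_\sigma$. If $z,z'$ lie in a disc on which $w$ is injective, then \eqref{rankone}, tensored with the identity, gives $R_z^*R_{z'}\in\TL_\sigma$. Hence $\XL_z^*\XL_z$ is an ideal of $\TL_\sigma$, and
$$R_{z'}=(R_zR_z^*)^{-1}R_z(R_z^*R_{z'})\in\XL_z.$$
So $\XL_z$ is independent of $z$. It contains $g'(z)R_{gz}=\sigma(g)R_z$, and therefore $\sigma(g)\in\XL_z\XL_z^*$. With \eqref{upper} this gives $\XL_z\XL_z^*=A$.
\end{proof}

\begin{lemma}\label{tubes}
Let $\sigma=\ell^2(\Gamma/\Gamma')$, where $\Gamma'$ is normal of finite index. There are polynomially convex compact sets $L_\ep\subset\ov\Delta\times\Cl$ such that multiplication by $w$ satisfies $w|_{P^2(L_\ep)}\rightsquigarrow w|_{A^2_\sigma}$ as $\ep\to0$.
\end{lemma}
\begin{proof}
The covering $\Dl/\Gamma'$ extends to a finite map $w:Y\to\Cl$ from a smooth affine curve. Isolated singularities of square integrable holomorphic forms are removable. So $A^2_\sigma$ is the space of such forms on the smoothly bounded Runge domain $w^{-1}(\Delta)$, and the holomorphic forms on $Y$ are dense in it.

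We choose a regular function $z$ such that $(w,z):Y\to\Cl^2$ is an immersion whose only multiple points are nodes. A generic element of a finite dimensional space separating $1$-jets at any three points will do. Indeed, pairs and triples in a fiber of $w$ depend on one parameter, whereas a tangency or a triple point imposes two linear conditions. On the finitely many ramified fibers we require that $z$ be injective and $dz\neq0$.

The image curve is the zero set of the reduced polynomial $p(w,z)=\prod_{w(y)=w}(z-z(y))$. Put
$$L_\ep=\{|w|\le1,\ |p|\le\ep\}.$$
For a holomorphic form $\eta=h\,dw$ on $Y$ define
$$u_\eta(w,z)=\sum_{w(y)=w}h(y)\,\frac{p(w,z)}{z-z(y)},\qquad\iota_\ep\eta=\frac{u_\eta}{\sqrt\pi\,\ep}.$$
Traces of holomorphic forms are holomorphic, so $u_\eta$ is entire. We have $u_{w\eta}=wu_\eta$, and $\eta=u_\eta\,dw/p_z$ on $Y$. Since $dw/p_z$ has poles at the nodes, $u_\eta$ vanishes there.

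Near a node $p=\xi_1\xi_2$ in suitable coordinates, and $|u_\eta|^2\le C|\xi|^2$. The integral of $|\xi|^2$ over $\{|\xi_1\xi_2|\le\ep,\ |\xi|\le r\}$ is $O(\ep^2r^2)$. So $\iota_\ep\eta$ has uniformly small mass near the nodes. Elsewhere on the curve $p$ is a local coordinate, and
$$\|\iota_\ep\eta\|^2=\frac1{\pi\ep^2}\int_{|s|\le\ep}dA(s)\int_{p=s,\ |w|\le1}\Big|\frac{u_\eta}{p_z}\Big|^2dA(w)\to\|\eta\|^2.$$

For the adjoint, let $h_\ep/(\sqrt\pi\ep)$ be unit vectors in $P^2(L_\ep)$. Let $\Delta'$ be $\Delta$ without the finitely many $w$ for which $p(w,\cdot)$ has a multiple root. Put $\eta_\ep=h_\ep\,dw/p_z$ on $w^{-1}(\Delta')\subset Y$. Over a compact set $C\subset\Delta'$, the coordinates $(w,p)$ identify $L_\ep$ with $w^{-1}(C)\times\{|s|\le\ep\}$ for small $\ep$. The mean value inequality in $s$ gives $\|\eta_\ep\|_{w^{-1}(C)}\le1$. So along a subsequence of any sequence $\ep\to0$, the $\eta_\ep$ converge locally uniformly to some $\eta_0\in A^2_\sigma$ with $\|\eta_0\|\le1$.

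Consider the inner product of $wh_\ep/(\sqrt\pi\ep)$ with $\iota_\ep\eta$. Over $C$, the function $u_\eta/p_z$ is uniformly close to its value at $s=0$. By the mean value property, this part of the integral tends to the corresponding part of $(w\eta_0|\eta)$. In the limit, the remainder is at most the norm of $\eta$ off $w^{-1}(C)$. Hence the inner products tend to $(w\eta_0|\eta)$, whose modulus is at most $\|w^*\eta\|$. This is the third condition.
\end{proof}

\begin{theorem}\label{universal}
For each $n\ge3$ there is a bounded domain $\Omega\subset\Cl^n$ with $C^\infty$ boundary such that every separable $C^*$-algebra is Morita equivalent to a subquotient of $\TL(\Omega)$. The domain is star-shaped and has a plurisubharmonic defining function. It can be taken arbitrarily $C^\infty$-close to a fixed convex Reinhardt domain.
\end{theorem}
\begin{proof}
List the sets $L_{1/m}$ of Lemma \ref{tubes}, for all $m$ and all $\Gamma'$, in one sequence. Let $B_j\subset\Delta\setminus\{0\}$ be disjoint closed discs converging to $0$. An affine change of the second coordinate carries the $j$-th set onto a set $K_j\subset\ov\Delta\times B_j$. Put
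$$K=(\ov\Delta\times\{0\})\cup\bigcup_jK_j.$$
The compact set $B=\{0\}\cup\bigcup B_j$ has connected complement, so the polynomial hull of $K$ lies in $\ov\Delta\times B$. By Runge's theorem, each $1_{B_j}$ is a uniform limit of polynomials on $B$. It follows that the part of the hull over $B_j$ is the hull of $K_j$, which is $K_j$. Thus $K$ is polynomially convex. It also follows that $P^2(K_j)$ is a reducing subspace of $P^2(K)$.

Let $\chi\ge0$ be a smooth convex function on $\Rl$ with zero set $(-\infty,4]$. Write $K=\bigcap\{|p_i|\le2\}$ for a sequence of polynomials $p_i$. For sufficiently small $\ep_i>0$, the function $\phi_0=\sum\ep_i\chi(|p_i|^2)$ is smooth and plurisubharmonic, with zero set $K$. Put
$$\Omega_\delta=\{(x,t)\in\Cl^2\times\Cl^{n-2}:\ |t|^2+\chi(|x|^2)+\delta\phi_0(x)<1\}.$$
Then $\Omega_0$ is a smoothly bounded convex Reinhardt domain. For small $\delta>0$, the domain $\Omega=\Omega_\delta$ has the stated geometric properties.

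By Lemma \ref{peak}, $\TL(\Omega)$ acts on each $P^2(K_j)$. Fix $\Gamma'$ and let $m\to\infty$. Then $j\to\infty$, so $x_2\to0$ uniformly on $K_j$. Lemmas \ref{tubes} and \ref{limit} give a representation on $A^2_{\ell^2(\Gamma/\Gamma')}$ in which the coordinates act as
$$(w,0,1,0,\dots,0).$$
The direct sum over $\Gamma'$ maps $\TL(\Omega)$ onto the algebra $\TL_\sigma$ of Proposition \ref{bundle}. So $C^*(\Gamma)$ is Morita equivalent to a subquotient of $\TL(\Omega)$.

Let $A$ be any separable $C^*$-algebra. By \cite{OZ}, $A\otimes\KL$ is generated by two self-adjoint elements. Its unitization is therefore generated by two unitaries, and is a quotient of $C^*(\Gamma)$. Morita equivalence matches subquotients, which completes the proof.
\end{proof}

\begin{remark}
In particular, the primitive ideal space of every separable $C^*$-algebra is homeomorphic to a locally closed subset of $\operatorname{Prim}\TL(\Omega)$. In all the representations used, the image of $T_f$ depends only on the restriction of $f$ to one analytic disc in $\partial\Omega$. For a symmetric domain, each face carries exactly one irreducible representation.
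\end{remark}

\end{document}
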